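# A short proof of Chen's Harder–Narasimhan theorem from one axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huayi Chen proved that every object of a Harder–Narasimhan category has a unique Harder–Narasimhan flag. Under an extra hypothesis on kernels, he proved that the associated ℝ-filtration is functorial. We deduce existence, uniqueness and functoriality from a single comparison of two flags. The proof uses no maximal destabilizing subobject, and no images, sums or intersections of subobjects. It needs only the second of Chen's two axioms. It also needs no hypothesis on kernels, which answers a question in his paper.

## 1. The theorem

We recall the setting of [C]. Numbering and statements attributed to [C] refer to the arXiv text of June 2007; I have not consulted the journal version.

Let $\mathcal C$ be an exact category in Quillen's sense. An *arithmetic structure* on $\mathcal C$ assigns:

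- a set $A(X)$ to each object $X$;
- a map $u^*:A(Y)\to A(X)$ to each admissible monomorphism $u:X\to Y$;
- a map $p_*:A(X)\to A(Y)$ to each admissible epimorphism $p:X\to Y$.

An *arithmetic object* is an object $X$ together with a structure $h_X\in A(X)$. Call an admissible monomorphism $u:X\to Y$ of arithmetic objects *strict* if $u^*h_Y=h_X$. Call an admissible epimorphism $p:X\to Y$ *strict* if $p_*h_X=h_Y$. We write $\rightarrowtail$ and $\twoheadrightarrow$ for these strict maps. The axioms are as follows.

- **(A1)** $A(0)$ is a point.
- **(A2)** $(vu)^*=u^*v^*$.
- **(A3)** $(qp)_*=q_*p_*$.
- **(A4), (A5)** Identities act trivially, and $\varphi^*,\varphi_*$ are mutually inverse for an isomorphism $\varphi$.
- **(A6)** If $qu=vp$ is a cartesian or cocartesian square, with $u,v$ admissible monomorphisms and $p,q$ admissible epimorphisms, then $v^*q_*=p_*u^*$.
- **(A7)** If $g$ is a composite $X\twoheadrightarrow Y\rightarrowtail Z$, then some structure on $X\oplus Z$ makes both $(1,g):X\to X\oplus Z$ and $\mathrm{pr}_2:X\oplus Z\to Z$ strict.

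A morphism $X\to Y$ is *compatible* if it factors as $X\rightarrowtail W\twoheadrightarrow Y$. Compatible morphisms compose, because (A7) exchanges the order of $\twoheadrightarrow$ and $\rightarrowtail$. If $A$ is *trivial*, meaning that every $A(X)$ is a point, then every morphism $f=\mathrm{pr}_2\circ(1,f)$ is compatible.

A *subobject* always means an admissible subobject with its induced structure. Quotients carry the quotient structure. The notation $f(P)\subset Q$ means only that $f|_P$ factors through $Q$.

Fix a real-valued function $\deg$ on arithmetic objects, additive on short exact sequences whose two maps are strict. Fix an additive integer-valued function $\operatorname{rk}$ on $\mathcal C$, positive on nonzero objects. The *slope* of $X\ne0$ is $\mu(X)=\deg X/\operatorname{rk}X$. A nonzero $X$ is *semistable* if $\mu(S)\le\mu(X)$ for every nonzero subobject $S$.

Chen calls these data a *Harder–Narasimhan category* if two further axioms hold.

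- **(HN1)** Every $X\neq0$ has a subobject $X_{\mathrm{des}}$ of maximal slope, and every subobject of $X$ of that slope is a subobject of $X_{\mathrm{des}}$.
- **(HN2)** If $X,Y$ are semistable and $\mu(X)>\mu(Y)$, every compatible morphism $X\to Y$ is zero.

A *semistable flag* of $X$ is a chain
$$0=X_0\rightarrowtail X_1\rightarrowtail\cdots\rightarrowtail X_m=X$$
whose quotients $X_k/X_{k-1}$ are semistable, and in particular nonzero. Its *slopes* are $a_k=\mu(X_k/X_{k-1})$. It is an *HN flag* if $a_1>\dots>a_m$. For $X=0$ we take $m=0$. Given an HN flag and $\lambda\in\mathbb R$, put
$$X^\lambda=X_i,\qquad i=\#\{k:a_k\ge\lambda\}.$$
Thus $X^\lambda$ is $0$ for $\lambda>a_1$, is $X_i$ on $(a_{i+1},a_i]$, and is $X$ for $\lambda\le a_m$. This filtration is therefore separated, exhaustive, left continuous and of finite length.

> **Theorem.** Assume (HN2).
>
> 1. Every arithmetic object has an HN flag.
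> 2. This flag is unique, up to a unique isomorphism over the object.
> 3. Every compatible morphism $f:X\to Y$ satisfies $f(X^\lambda)\subset Y^\lambda$ for all $\lambda\in\mathbb R$.

The hypothesis is also necessary. If $X,Y$ are semistable and $\lambda=\mu(X)>\mu(Y)$, then $X^\lambda=X$ and $Y^\lambda=0$. So the conclusions imply (HN2).

## 2. Previous proofs and what is new

The flag was introduced by Harder and Narasimhan [HN] for vector bundles on curves. Rudakov [Ru] treated abelian categories.

**In the present setting**, the only earlier proof I know is Chen's. He proves parts 1 and 2 from (HN1) and (HN2) [C, Theorem 4.3]. He proves part 3 assuming in addition that $A$ is trivial or that every epimorphism has a kernel [C, Theorem 5.3]. After his Corollary 4.8 he leaves open whether the kernel hypothesis can be removed.

Chen treats existence and uniqueness by separate inductions based on $X_{\mathrm{des}}$. Functoriality then takes a pushout argument (Lemma 4.6), an inequality between minimal and maximal slopes (Proposition 4.7), and a third induction.

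**Later formalisms** assume more about subobjects.

- André [An] and Li [Li] use proto-abelian categories, in which all kernels and cokernels exist.
- Cornut [Co] and Randriambololona [Ra] use modular lattices. Chen and Jeannin [CJ] use bounded lattices.
- Pottharst [P] uses exact categories whose admissible subobjects correspond to subobjects in an abelian category.

These do not contain Chen's theorem, as the example in §4 shows. The closest elementary argument is Pottharst's. It first constructs images, sums and intersections (§2). It then uses separate inductions for the maximal destabilizing subobject (5.7), uniqueness (6.2), existence (6.3) and functoriality (6.5).

**The proof below** consists of two lemmas and an induction on rank. It is simpler in three ways.

1. One comparison, Lemma 2, gives all three assertions. It is stated for flags whose slopes come in any order, so it can be used before HN flags are known to exist.
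2. The maximal destabilizing subobject is neither assumed nor constructed beforehand. This removes (HN1). It also removes the sum-and-intersection argument used elsewhere to establish (HN1).
3. One use of a graph, in Lemma 1, handles subobjects and quotients at the same time. This removes the pushout argument, the kernel hypothesis, and the case distinction on $A$.

Several ingredients are borrowed. Factoring a morphism through its graph is Chen's device, built into (A7). Lemma 2 is a form of the classical dévissage for vanishing of morphisms; compare [HL, Lemma 1.3.3] and [P, 6.5]. The choice of $S$ in the existence proof also opens [P, 5.7], an argument credited there to Ruochuan Liu. André [An] observed that, in his setting, slopes need not be bounded in advance. To my knowledge, the deduction of existence from Lemma 2, Lemma 1 in this generality, and the sufficiency of (HN2) alone are new.

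## 3. Proof

### Standard facts

We use the following elementary facts about exact categories; see [B, Propositions 2.9 and 2.15, Lemma 3.5].

Direct sums of admissible monomorphisms are admissible. Every graph $(1,g):P\to P\oplus Q$ is admissible, being the inclusion of a summand followed by an automorphism. We also have the two isomorphism theorems.

- **(I1)** A chain $P\rightarrowtail Q\rightarrowtail R$ gives a short exact sequence $Q/P\rightarrowtail R/P\twoheadrightarrow R/Q$.
- **(I2)** Given $q:V\twoheadrightarrow Y$ and $Q'\rightarrowtail Q\rightarrowtail Y$, the pullbacks form a chain $q^{-1}Q'\rightarrowtail q^{-1}Q\rightarrowtail V$, and $q^{-1}Q/q^{-1}Q'\cong Q/Q'$.

Both respect arithmetic structures. In (I1), the first map is strict by (A6), applied to the bicartesian square formed by $Q,R,Q/P,R/P$. The second is strict by (A3). In (I2), the composite $q^{-1}Q\to Q\to Q/Q'$ is a strict epimorphism by (A6) and (A3), and its kernel is $q^{-1}Q'$.

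By (I2), semistable flags of $S$ and of $X/S$ can be *spliced* into a semistable flag of $X$: follow the first by the pullback of the second. Their lists of slopes are concatenated.

Finally, by additivity, the slope of an object is a weighted mean of the slopes of the successive quotients of any flag, with the ranks as weights.

### Comparing two flags

**Lemma 1.** *Let $f:X\to Y$ be compatible. Let $P'\rightarrowtail P\rightarrowtail X$ and $Q'\rightarrowtail Q\rightarrowtail Y$ satisfy $f(P')\subset Q'$ and $f(P)\subset Q$. Then the induced morphism $P/P'\to Q/Q'$ is compatible.*

*Proof.* Write $f=pu$ with $u:X\rightarrowtail W$ and $p:W\twoheadrightarrow Y$. Applying (A7) to $p$ gives a structure on $W\oplus Y$ for which $f$ factors as
$$X\overset{(u,f)}{\rightarrowtail}W\oplus Y\overset{\mathrm{pr}_2}{\twoheadrightarrow}Y .$$
The restriction $P\to W\oplus Q$ of $(u,f)$ is admissible: it is the graph $P\to P\oplus Q$ followed by $u|_P\oplus1$. Likewise $P'\to W\oplus Q'$ is admissible. Give $W\oplus Q$ and $W\oplus Q'$ the structures induced from $W\oplus Y$. By (A2), we have chains
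$$P'\rightarrowtail P\rightarrowtail W\oplus Q,\qquad P'\rightarrowtail W\oplus Q'\rightarrowtail W\oplus Q .$$
Apply (I1) to each chain and (I2) to $\mathrm{pr}_2$. The induced morphism factors as
$$P/P'\rightarrowtail (W\oplus Q)/P'\twoheadrightarrow (W\oplus Q)/(W\oplus Q')\cong Q/Q'.\qquad\square$$

**Lemma 2.** *Assume (HN2). Let $f:X\to Y$ be compatible. Let $X_\bullet$ and $Y_\bullet$ be semistable flags with slopes $a_1,\dots,a_m$ and $b_1,\dots,b_n$, in any order. Let $0\le i\le m$ and $0\le j\le n$. If*
$$a_k>b_l\quad\text{for all }k\le i\text{ and }l>j,$$
*then $f(X_i)\subset Y_j$.*

*Proof.* Induct on $i+(n-j)$. The claim is trivial if $i=0$ or $j=n$. Otherwise the hypothesis also holds for $(i-1,j)$ and $(i,j+1)$, so
$$f(X_{i-1})\subset Y_j,\qquad f(X_i)\subset Y_{j+1}.$$
The induced morphism $X_i/X_{i-1}\to Y_{j+1}/Y_j$ is compatible by Lemma 1. Since $a_i>b_{j+1}$, it is zero by (HN2). Hence $f(X_i)\subset Y_j$. $\square$

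### Proof of the theorem

**Functoriality.** Take any HN flags of $X$ and $Y$, with slopes $(a_k)$ and $(b_l)$. Write $X^\lambda=X_i$ and $Y^\lambda=Y_j$. Then $a_k\ge\lambda>b_l$ for $k\le i$ and $l>j$, so Lemma 2 gives $f(X^\lambda)\subset Y^\lambda$.

**Uniqueness.** Given two HN flags of $X$, apply the preceding paragraph to $\mathrm{id}_X$ in both directions. The two filtrations coincide. So do the flags, which are the lists of distinct terms of these filtrations. The identifications over $X$ are unique because the maps to $X$ are monomorphisms.

**Existence.** Induct on $\operatorname{rk}X$. We may assume that $X$ is nonzero and not semistable. Among the nonzero subobjects $S$ with $\mu(S)>\mu(X)$, choose one of largest rank. Both $S$ and $X/S$ are nonzero, so both have smaller rank than $X$ and have HN flags. Splice these into a semistable flag $Y_\bullet$ of $X$, with $Y_s=S$ and slopes
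$$b_1>\dots>b_s,\qquad b_{s+1}>\dots>b_n .$$
The slope $\mu(S)$ is a weighted mean of $b_1,\dots,b_s$, so $\mu(S)\le b_1$. By the choice of $S$, we have $\mu(Y_{s+1})\le\mu(X)<\mu(S)$. Since $\mu(Y_{s+1})$ is a weighted mean of $\mu(S)$ and $b_{s+1}$, we get $b_{s+1}<\mu(S)$. Therefore
$$b_1>b_l\quad\text{for all }l>1. \tag{$*$}$$

Now splice $0\rightarrowtail Y_1$ with an HN flag of $X/Y_1$, which exists by induction. This gives a second semistable flag $X_\bullet$ of $X$, with $X_1=Y_1$ and slopes
$$a_1=b_1,\qquad a_2>\dots>a_m .$$
Suppose $a_2\ge a_1$. By $(*)$, Lemma 2 applies to $\mathrm{id}_X$ with $(i,j)=(2,1)$. It gives $X_2\subset Y_1=X_1$, contradicting $X_2/X_1\ne0$. So $a_1>a_2$, and $X_\bullet$ is an HN flag. $\blacksquare$

## 4. Two consequences and an example

Nothing in this section is needed for the theorem. We first recover the maximal destabilizing subobject.

**Corollary 3.** *Assume (HN2), and let $X_1$ be the first nonzero term of the HN flag of $X\neq0$. Every nonzero subobject $S$ of $X$ has $\mu(S)\le\mu(X_1)$, and equality implies $S\subset X_1$. If every epimorphism of $\mathcal C$ has a kernel, then (HN1) holds.*

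*Proof.* Let $S_1$ be the first nonzero term of the HN flag of $S$, and put $\lambda=\mu(S_1)$. Then $0\ne S_1=S^\lambda\subset X^\lambda$, so $\mu(S)\le\lambda\le\mu(X_1)$. If equality holds throughout, then $S=S_1\subset X^\lambda=X_1$.

For (HN1), the inclusion $S\to X_1$ must also be admissible. In an exact category where every split epimorphism has a kernel, $u$ is an admissible monomorphism whenever some composite $vu$ is one [B, §7]. Apply this to $S\to X_1\to X$. The inclusion is then strict by (A2). $\square$

Chen's criterion for abelian categories [C, Proposition 5.8] has two conditions. The first, that the supremum of the slopes of subobjects is attained, can be dropped.

**Corollary 4.** *Let $\mathcal C$ be abelian, with all its short exact sequences. Suppose that $\mu(Z,h)\le\mu(Z,h')$ whenever $Z\ne0$ and the identity $(Z,h)\to(Z,h')$ is compatible. Then (HN1) and (HN2) hold.*

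*Proof.* Let $f:X\to Y$ be a nonzero compatible morphism between semistable objects. Its image $Z$ has a quotient structure $h$ from $X$ and an induced structure $h'$ from $Y$. Lemma 1, applied to $\ker f\rightarrowtail X$ and $0\rightarrowtail Z$, shows that the identity $(Z,h)\to(Z,h')$ is compatible. By semistability and the hypothesis,
$$\mu(X)\le\mu(Z,h)\le\mu(Z,h')\le\mu(Y).$$
This proves (HN2), and Corollary 3 gives (HN1). $\square$

**Example.** Let $\mathcal C$ be the category of finite-dimensional graded complex vector spaces $V=\bigoplus_{n\in\mathbb Z}V_n$ in which no $V_n$ has dimension $1$ or $3$. It is closed under extensions among graded vector spaces, so it is exact. Let $A(V)$ be the set of families of Hermitian metrics on the $V_n$, with induced and quotient metrics. Axioms (A1)–(A6) are the usual properties of these metrics. For (A7), use Chen's metric $\|x-g^\dagger z\|^2+\|z\|^2$ in each degree, where $g^\dagger$ is the adjoint of $g$.

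Put $\operatorname{rk}V=\dim V$ and $\deg V=\sum_n n\dim V_n$. The semistable objects are the nonzero ones concentrated in a single degree, so (HN2) holds. Axiom (HN1) holds with $V_{\mathrm{des}}$ the top nonzero component.

Now work in degree $0$. A surjection $\mathbb C^5\to\mathbb C^4$ has no kernel in $\mathcal C$: testing against $\mathbb C^2$ shows that a kernel would have dimension $1$ in degree $0$. Also, two $4$-dimensional subspaces of $\mathbb C^6$ that meet in dimension $3$ are subobjects with no greatest lower bound. Indeed, their nonzero common subobjects are exactly the planes in that intersection.

So a Harder–Narasimhan category can fail Chen's kernel hypothesis, and its subobjects need not form a lattice. The theorem applies to it all the same.

## References

- **[An]** Y. André, *Slope filtrations*, Confluentes Math. 1 (2009), 1–85; arXiv:0812.3921.
- **[B]** T. Bühler, *Exact categories*, Expo. Math. 28 (2010), 1–69.
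- **[C]** H. Chen, *Harder–Narasimhan categories*, arXiv:0706.2648 (2007). Journal version: J. Pure Appl. Algebra 214 (2010), 187–200.
- **[CJ]** H. Chen and M. Jeannin, *Harder–Narasimhan games*, arXiv:2306.08283.
- **[Co]** C. Cornut, *On Harder–Narasimhan filtrations and their compatibility with tensor products*, arXiv:1703.08047.
- **[HN]** G. Harder and M. S. Narasimhan, *On the cohomology groups of moduli spaces of vector bundles on curves*, Math. Ann. 212 (1975), 215–248.
- **[HL]** D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.
- **[Li]** Y. Li, *Categorification of Harder–Narasimhan theory via slope functions in totally ordered sets*, arXiv:2107.07743.
- **[P]** J. Pottharst, *Harder–Narasimhan theory*, arXiv:2003.11950.
- **[Ra]** H. Randriambololona, *Harder–Narasimhan theory for linear codes*, arXiv:1609.00738.
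- **[Ru]** A. Rudakov, *Stability for an abelian category*, J. Algebra 197 (1997), 231–245.
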